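\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Log}{\mathbf{L}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\TOP}{\mathsf{TOP}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\po}{\mathrel{\mathsf{po}}}
\newcommand{\dr}{\mathrel{\mathsf{dr}}}
\newcommand{\Dpo}{\langle\mathsf{po}\rangle}
\newcommand{\Ddr}{\langle\mathsf{dr}\rangle}
\newcommand{\Dpp}{\langle\mathsf{pp}\rangle}
\newcommand{\Dppi}{\langle\mathsf{ppi}\rangle}
\newcommand{\Bpo}{[\mathsf{po}]}
\newcommand{\Bdr}{[\mathsf{dr}]}
\newcommand{\col}{\mathit{col}}
\newcommand{\tile}{\mathit{tile}}
\newcommand{\edge}{\mathit{edge}}
\newcommand{\seen}{\mathit{seen}}
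\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\sloppy

\title{Algorithmic properties of modal logics of the RCC5 relations in restricted languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider propositional modal logics whose modalities are interpreted by the RCC5 relations between regions. We prove that the logic of all RCC5 region structures is undecidable, which answers a question of Wessel and of Lutz and Wolter. This logic is $\Sigma^0_1$-complete, and the logic of finite structures is $\Pi^0_1$-complete, in the language with modalities for partial overlap and disjointness and no proposition letters. Answering another question of Lutz and Wolter, we also prove that the logics of regular closed sets of $\reals^n$ and of arbitrary topological spaces are not recursively enumerable. They are $\Pi^1_1$-hard with the same two modalities and one letter. In the full language, the former is $\Pi^2_1$-complete and the latter is as hard as second-order logic.
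\end{abstract}

\section{Introduction}

How hard is modal reasoning about parts and wholes? Two regions stand in exactly one of five relations: they are equal, they are disjoint, they partially overlap, the first is a proper part of the second, or the second is a proper part of the first. These relations, known as RCC5~\cite{Bennett94}, are what remains of the eight topological relations RCC8~\cite{RCC92} once boundaries are ignored. For both systems, satisfiability of finite constraint networks is NP-complete~\cite{RN99}. A network, however, speaks only of the regions it names. To quantify over regions, one can treat them as possible worlds and associate a modality with each relation~\cite{Cohn93}, as Halpern and Shoham~\cite{HS91} did for time intervals.

Lutz and Wolter~\cite{LW06} showed that, for RCC8, the resulting logics are undecidable over nearly all natural classes of structures, and often $\Pi^1_1$-hard. For RCC5, they obtained undecidability, by a reduction from $\mathbf{S5}^3$, only for structures in which regions have suitable finite joins, such as the structure of all regular closed subsets of a space. They left two questions open. Is the logic of all RCC5 structures decidable? Are the RCC5 logics of regular closed sets recursively enumerable? The first question had also been raised by Wessel~\cite{Wessel03}, as the satisfiability problem for the description logic $\mathcal{ALCI}_{\mathrm{RCC5}}$. Positive results are known for languages with a single inclusion-like modality~\cite{SS05}, but we know of no solution to either problem.

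In this paper, we answer both questions in the negative. The logic of all RCC5 structures deserves attention for two reasons.

First, it has been the main candidate for a decidable modal logic of a full system of relations between regions. It is the logic of arbitrary families of regions of $\reals^n$, and of arbitrary families of non-empty sets. With the order reversed, its structures are also, up to a finiteness condition, the event structures of concurrency theory~\cite{NPW81}.

Second, it lacks the features on which the known reductions rest. In RCC8, contact of boundaries can be used to say that one region immediately follows another. In the presence of joins, regions can stand for tuples of regions. An arbitrary RCC5 structure offers only a partial order and a symmetric relation inherited by parts.

Our method comes from the work of Rybakov and Shkatov~\cite{RSh21} on first-order modal logics of linear frames, which builds on that of Hodkinson, Wolter and Zakharyaschev~\cite{HWZ00}. To move step by step along a linear order without the operator ``next,'' Rybakov and Shkatov cut the order into runs by an alternating letter and attach auxiliary objects to the runs, so that a relation between these objects controls the succession of the runs. Their auxiliary objects are individuals. We cut a chain of nested regions into runs in a similar way, and our auxiliary objects are regions that partially overlap members of the chain. The new observation is that one region can be attached to two chains at unrelated positions. A sequence of overlapping regions then behaves like a pair of heads moving along two tapes. Our elimination of proposition letters also follows~\cite{RSh21} in representing a letter by an exact distance. Two further ingredients are borrowed from~\cite{MR99,RZ01,LW06}: listing the grid diagonal by diagonal, and using completeness of an order to enforce recurrence.

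Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:all} deals with the logic of all region structures, Section~\ref{sec:fin} with finite structures, and Section~\ref{sec:top} with topological spaces. In Section~\ref{sec:other}, we draw consequences for description logic, two-variable logic and event structures. Section~\ref{sec:discussion} is concerned with the sharpness of the results.

\section{Preliminaries}
\label{sec:prelim}

A \emph{region structure} is a triple $\F=\langle W,\le,\dr\rangle$, where $W$ is a non-empty set of \emph{regions}, $\le$ is a partial order on $W$, and $\dr$ (\emph{disjointness}) is an irreflexive symmetric relation on $W$ such that
\[
x\le y \text{ and } y\dr z \quad\text{imply}\quad x\dr z .
\]
It follows that comparable regions are not disjoint. We write $x\po y$ (\emph{partial overlap}) if $x$ and $y$ are neither comparable nor disjoint. Thus, every pair of regions is in exactly one of the relations $=$, $<$, $>$, $\dr$ and $\po$. Substructures, extensions and embeddings are understood in the model-theoretic sense, so they respect all five relations.

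A non-empty family of non-empty sets, with inclusion and disjointness, is a region structure. So is the family $\RC(\mathcal T)$ of non-empty regular closed subsets of a non-empty topological space $\mathcal T$, where $\le$ is inclusion and $x\dr y$ means that the interiors of $x$ and $y$ do not meet. Up to isomorphism, the structures $\RC(\mathcal T)$ are exactly the non-trivial complete Boolean algebras with zero removed. We denote by $\RS$, $\RS_{\mathit{fin}}$ and $\TOP$ the classes of all region structures, of finite ones, and of those of the form $\RC(\mathcal T)$.

The next lemma is known (cf.~\cite{LW06}); we include a short proof.

\begin{lemma}
\label{lem:sets}
Every region structure is isomorphic to a family of non-empty sets. Every countable region structure embeds into $\RC(\reals^n)$, for each $n\ge1$.
\end{lemma}

\begin{proof}
Let $\Omega$ consist of the sets $\{u,v\}\subseteq W$ such that $u\dr v$ fails; we allow $u=v$. Let $\hat x$ consist of those members of $\Omega$ that contain some $u\le x$. If $x\le y$, then $\hat x\subseteq\hat y$; the converse holds since $\{x\}\in\hat x$. If $x\dr y$, then every $u\le x$ is disjoint from every $v\le y$, so $\hat x\cap\hat y=\varnothing$. Otherwise, $\{x,y\}\in\hat x\cap\hat y$.

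If $W$ is countable, so is $\Omega$. Assign to the members of $\Omega$ closed unit cubes at distance at least $1$ from each other, and send $x$ to the union of the cubes assigned to the members of $\hat x$.
\end{proof}

Region structures are usually defined by means of the RCC5 composition table~\cite{LW06}. The two definitions agree: our conditions follow from the table, and the table holds in every family of non-empty sets.

Formulas are built from proposition letters and $\top$ using the Boolean connectives and the modalities $\Dpo$, $\Ddr$, $\Dpp$ and $\Dppi$. A \emph{model} is a region structure with a \emph{valuation}, which assigns an arbitrary set of regions to each letter. We put $x\models\Dpo\varphi$ if $y\models\varphi$ for some $y$ with $x\po y$. The clauses for $\Ddr$, $\Dpp$ and $\Dppi$ use $x\dr y$, $x<y$ and $x>y$ instead. As usual, $\Bpo=\neg\Dpo\neg$ and $\Bdr=\neg\Ddr\neg$. A \emph{$\varphi$-region} is a region where $\varphi$ is true.

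A formula is \emph{satisfiable in} $\F$ if it is true at some region of $\F$ under some valuation. The \emph{logic} $\Log(\mathsf C)$ of a class $\mathsf C$ consists of the formulas whose negations are satisfiable in no member of $\mathsf C$. We write $\Log(\F)$ for $\Log(\{\F\})$.

All our reasoning about chains of regions relies on the following fact.

\begin{lemma}
\label{lem:trap}
If $x\po y$ and $y\le z$, then $x\po z$ or $x<z$.
\end{lemma}

\begin{proof}
If $z\dr x$, then $y\dr x$. If $z\le x$, then $y\le x$. Both contradict $x\po y$.
\end{proof}

\section{The logic of all region structures}
\label{sec:all}

Our aim in this section is to show that $\Log(\RS)$ is $\Sigma^0_1$-complete in the language with the modalities $\Dpo$ and $\Ddr$ and no proposition letters. We first give a reduction that uses many letters, and then remove them.

\subsection{Reduction from a tiling problem}
\label{sec:reduction}

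An instance of the tiling problem is a finite set $T$ of tile types with relations $\mathit{Hor},\mathit{Ver}\subseteq T\times T$. A \emph{tiling} is a function $f\colon\nat\times\nat\to T$ such that, for all $i,j\in\nat$,
\begin{itemize}
\item[]$(T_1)$\quad $\langle f(i,j),f(i+1,j)\rangle\in\mathit{Hor}$;
\item[]$(T_2)$\quad $\langle f(i,j),f(i,j+1)\rangle\in\mathit{Ver}$.
\end{itemize}
The existence of a tiling is $\Pi^0_1$-complete~\cite{Berger66}.

We number the points of the grid by the bijection $\pi(i,j)=\frac12(i+j)(i+j+1)+j$. For $n=\pi(i,j)$, let $r(n)=\pi(i+1,j)$ be the number of the right neighbour. The upper neighbour then has number $\pi(i,j+1)=r(n)+1$. Let also $e(n)=1$ if $i=0$, and $e(n)=0$ otherwise. Then $r(n)>n$, and
\begin{equation}
\label{eq:enum}
\begin{array}{lll}
r(0)=1, & \multicolumn{2}{l}{r(n+1)=r(n)+1+e(n),}\\[2pt]
e(0)=1, & e(r(n))=0, & e(r(n)+1)=e(n).
\end{array}
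\end{equation}

A \emph{label} is a triple $\lambda=\langle\col(\lambda),\tile(\lambda),\edge(\lambda)\rangle$ from $\mathbb Z_3\times T\times\{0,1\}$. Its first component is its \emph{colour}, and colours are added modulo $3$. We write $\lambda\lhd\mu$ if $\col(\mu)=\col(\lambda)+1$.

We use letters $X_\lambda$ and $Y_\lambda$, for each label $\lambda$, and letters $D$, $H$, $V$ and $S$. Put
\[
\begin{array}{lll}
X=\bigvee_\lambda X_\lambda, & Y=\bigvee_\lambda Y_\lambda, & C=D\vee H\vee V,\\[4pt]
F=X\vee Y\vee C\vee S,\quad & \multicolumn{2}{l}{E_{\lambda\mu}=\Dpo X_\lambda\wedge\Dpo Y_\mu,}\\[4pt]
D_\lambda=D\wedge E_{\lambda\lambda}, & H_{\lambda\mu}=H\wedge E_{\lambda\mu},\quad & V_{\lambda\mu}=V\wedge E_{\lambda\mu}.
\end{array}
\]
With $Z$ ranging over the symbols $X$ and $Y$, define
\begin{align*}
A_0&=\Ddr S\wedge\Ddr(\Bpo\neg F\wedge\Bdr\neg F);\\
A_1&=\bigwedge_Z\Big((Z\to\Bpo\neg Z\wedge\Bdr\neg Z)\wedge\bigwedge_{\lambda\ne\mu}\neg(Z_\lambda\wedge Z_\mu)\Big);\\
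A_2&=C\to\bigwedge_Z\bigvee_\lambda\big(\Dpo Z_\lambda\wedge\Bpo(Z\to Z_\lambda)\big);\\
A_3&=S\to\Ddr X\wedge\bigvee(D_\lambda\wedge\Dpo D_\kappa\wedge\Dpo H_{\lambda\mu});\\
A_4&=D\to\bigvee(D_\lambda\wedge\Dpo D_\mu);\\
A_5&=H\to\bigvee(H_{\lambda\mu}\wedge\Dpo V_{\lambda\nu});\\
A_6&=V\to\bigvee(V_{\lambda\mu}\wedge\Dpo H_{\lambda'\mu'}).
\end{align*}
The last four disjunctions are taken over all labels such that
\begin{itemize}
\item in $A_3$: $\kappa\lhd\lambda\lhd\mu$, $\col(\lambda)=0$ and $\edge(\lambda)=1$;
\item in $A_4$: $\lambda\lhd\mu$;
\item in $A_5$: $\mu\lhd\nu$, $\langle\tile(\lambda),\tile(\mu)\rangle\in\mathit{Hor}$, $\langle\tile(\lambda),\tile(\nu)\rangle\in\mathit{Ver}$, $\edge(\mu)=0$ and $\edge(\nu)=\edge(\lambda)$;
\item in $A_6$: $\lambda\lhd\lambda'$ and $\col(\mu')=\col(\mu)+\edge(\lambda)$.
\end{itemize}
Finally, let $A=A_0\wedge\Bdr(A_1\wedge\dots\wedge A_6)$.

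The formula $A_0$ lets $\Bdr$ do the work of a universal modality. By $A_1$, the $X$-regions and the $Y$-regions form two labelled chains. By $A_2$, a $C$-region reads one label from each chain. The formula $A_4$ produces a sequence of $D$-regions, which advances along both chains and makes them spell the same word. The formulas $A_5$ and $A_6$ produce a second sequence, which compares position $n$ of the first chain with positions $r(n)$ and $r(n)+1$ of the second. Both sequences are started by $A_3$.

\begin{lemma}
\label{lem:sound}
If $A$ is satisfiable in some region structure, then there exists a tiling.
\end{lemma}

\begin{proof}
Let $w\models A$. By $A_0$, there are regions $d_0$ and $b$, both disjoint from $w$, such that $d_0\models S$ and every $F$-region is comparable with $b$. Let $U=\{x:x\le b\}$. Every member of $U$ is disjoint from $w$, so $A_1,\dots,A_6$ are true throughout $U$. Moreover,
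\begin{equation}
\label{eq:closed}
\text{if $x\in U$, $y\models F$, and $x\po y$ or $x\dr y$, then $y\in U$,}
\end{equation}
since otherwise $x\le b\le y$. As $d_0\models A_3$, some $X$-region is disjoint from $d_0$. If $b\le d_0$, that region would be disjoint from $b$, which is impossible. Hence $d_0\in U$. By~\eqref{eq:closed}, all the witnesses chosen below belong to $U$.

Call the $X$-regions in $U$ \emph{$X$-marks}, and the $C$-regions in $U$ \emph{cells}. By $A_1$, the $X$-marks are linearly ordered by $\le$, and each of them satisfies $X_\lambda$ for exactly one $\lambda$, its label. An \emph{$X$-block} is a maximal convex subset of this chain whose members have the same label. The $X$-blocks partition the chain and inherit its linear order. Two blocks are \emph{adjacent} if they are distinct and no block lies between them. A block is adjacent to at most two blocks, one on each side.

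The \emph{window} of a cell $u$ is the set of $X$-marks $a$ with $u\po a$. By $A_2$, it is non-empty and its members have the same label. It is also convex. Indeed, suppose that $a<a'<a''$ are $X$-marks and that $a$ and $a''$, but not $a'$, are in the window. Then Lemma~\ref{lem:trap} gives $u<a'<a''$, contrary to $u\po a''$. Therefore, the window is included in a single block, which we denote by $\X(u)$. Notice that $u\models\Dpo X_\lambda$ if, and only if, $\lambda$ is the label of $\X(u)$. By Lemma~\ref{lem:trap} again,
\begin{equation}
\label{eq:inside}
\text{if $a$ belongs to a block above $\X(u)$, then $u<a$.}
\end{equation}

We claim that, for all cells $u$ and $v$,
\begin{equation}
\label{eq:adjacent}
\text{if $u\po v$, then $\X(u)$ and $\X(v)$ are equal or adjacent.}
\end{equation}
Suppose not. By symmetry, we may assume that some $X$-mark $a$ belongs to a block above $\X(u)$ and below $\X(v)$. By~\eqref{eq:inside}, $u<a$. Since $v\po u$ and $a$ is not in the window of $v$, Lemma~\ref{lem:trap} gives $v<a$. Then $v$ is a proper part of every member of its own window, a contradiction.

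We define $Y$-marks, $Y$-blocks and $\Y(u)$ in the same way; they have the same properties.

By $A_3$ and $A_4$, the cell $d_0$ belongs to a sequence of cells $d_{-1}\po d_0\po d_1\po\cdots$ such that $d_n\models D_{\lambda_n}$, for labels $\lambda_n$ with $\col(\lambda_n)=n \bmod 3$ and $\edge(\lambda_0)=1$. Put $\X_n=\X(d_n)$ and $\Y_n=\Y(d_n)$. Both blocks have label $\lambda_n$. For $n\ge0$, the blocks $\X_{n-1}$, $\X_n$ and $\X_{n+1}$ have three different colours. So, by~\eqref{eq:adjacent}, $\X_{n-1}$ and $\X_{n+1}$ are the two blocks adjacent to $\X_n$. In particular, $\X_{-1},\X_0,\X_1,\dots$ is a strictly increasing or strictly decreasing sequence of consecutive blocks. The same holds for the blocks $\Y_n$.

Say that a cell $u$ is \emph{at} $\langle n,m\rangle$ if $\X(u)=\X_n$ and $\Y(u)=\Y_m$. By~\eqref{eq:adjacent} and the preceding paragraph, for all $n,m\ge0$, all $\delta,\delta'\in\{0,1\}$ and all cells $u$ and $v$,
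\begin{equation}
\label{eq:step}
\begin{array}{l}
\text{if $u$ is at $\langle n,m\rangle$, $u\po v$ and $v\models E_{\lambda\mu}$, where $\col(\lambda)=n+\delta$}\\
\text{and $\col(\mu)=m+\delta'$ modulo $3$, then $v$ is at $\langle n+\delta,m+\delta'\rangle$.}
\end{array}
\end{equation}

We now prove, by induction on $n$, that
\begin{equation}
\label{eq:ind}
\text{some $H$-cell is at $\langle n,r(n)\rangle$, and $\edge(\lambda_k)=e(k)$ whenever $0\le k<r(n)$.}
\end{equation}
For $n=0$, this follows from $d_0\models A_3$ and~\eqref{eq:step}. Assume it for $n$. Since $n<r(n)$, we have $\edge(\lambda_n)=e(n)$. By $A_5$ and~\eqref{eq:step}, some $V$-cell is at $\langle n,r(n)+1\rangle$, and
\begin{equation}
\label{eq:match}
\langle\tile(\lambda_n),\tile(\lambda_{r(n)})\rangle\in\mathit{Hor},\qquad
\langle\tile(\lambda_n),\tile(\lambda_{r(n)+1})\rangle\in\mathit{Ver}.
\end{equation}
The same disjunct of $A_5$ gives $\edge(\lambda_{r(n)})=0$ and $\edge(\lambda_{r(n)+1})=e(n)$. By~\eqref{eq:enum}, the equality $\edge(\lambda_k)=e(k)$ therefore holds up to $k=r(n)+1$, and so for all $k<r(n+1)$. Applying $A_6$ and~\eqref{eq:step} to the $V$-cell, we find an $H$-cell at $\langle n+1,r(n)+1+e(n)\rangle$, that is, at $\langle n+1,r(n+1)\rangle$. This completes the induction.

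Along the way, we have obtained~\eqref{eq:match} for every $n\in\nat$. Hence $f(i,j)=\tile(\lambda_{\pi(i,j)})$ is a tiling.
\end{proof}

For the converse, we use one structure for all instances. Let $\F_0$ be the family of the following subsets of the plane, where $n$ and $m$ range over the integers $\ge-1$:
\[
\begin{array}{ll}
x_n=[-3,n]\times[-3,\infty),\qquad & y_m=[-3,\infty)\times[-3,m],\\[3pt]
\multicolumn{2}{l}{s_{n,m}=[n-\frac23,n+\frac23]\times[m-\frac23,m+\frac23],}\\[3pt]
b_0=[-3,\infty)^2, & w_0=[-5,-4]^2.
\end{array}
\]
The sets $x_n$ form a chain, as do the sets $y_m$. The square $s_{n,m}$ is disjoint from $x_k$ if $k<n$, partially overlaps $x_n$, and is a proper part of $x_k$ if $k>n$. Its relations to the sets $y_k$ are determined by $m$ in the same way. Two distinct squares partially overlap whenever their centres differ by at most $1$ in each coordinate.

\begin{figure}[ht]
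\centering
\begin{tikzpicture}[xscale=0.95,yscale=0.62]
\foreach \n in {-1,...,4} {\draw[gray!50] (\n,-1.6)--(\n,7.5); \node[below] at (\n,-1.6) {$x_{\n}$};}
\foreach \m in {-1,...,7} {\draw[gray!50] (-1.6,\m)--(4.5,\m); \node[left] at (-1.6,\m) {$y_{\m}$};}
\draw[thick] (-1,-1)--(4.4,4.4);
\draw[thick] (0,0)--(0,2)--(1,3)--(1,4)--(2,4)--(2,5)--(3,6)--(3,7)--(4,7)--(4,7.5);
\foreach \n in {-1,...,4} \node[fill=white,inner sep=1pt] at (\n,\n) {\small $D$};
\foreach \n/\m in {0/1,1/3,2/4,3/6,4/7} \node[fill=white,inner sep=1pt] at (\n,\m) {\small $H$};
\foreach \n/\m in {0/2,1/4,2/5,3/7} \node[fill=white,inner sep=1pt] at (\n,\m) {\small $V$};
\end{tikzpicture}
\caption{The right edges of the sets $x_n$, the upper edges of the sets $y_m$, and the centres of the squares satisfying $D$, $H$ and $V$}
\label{fig}
\end{figure}

Given a tiling $f$, put $\lambda_n=\langle n\bmod3,\,f(\pi^{-1}(n)),\,e(n)\rangle$ for $n\ge0$, and $\lambda_{-1}=\langle2,f(0,0),0\rangle$. Let $\vartheta_f$ be the valuation that makes
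\begin{itemize}
\item $X_{\lambda_n}$ true at $x_n$, $Y_{\lambda_n}$ at $y_n$, and $D$ at $s_{n,n}$, for $n\ge-1$;
\item $H$ true at $s_{n,r(n)}$, and $V$ at $s_{n,r(n)+1}$, for $n\ge0$;
\item $S$ true at $s_{0,0}$,
\end{itemize}
and makes the letters false in all other cases (see Figure~\ref{fig}). We regard $\vartheta_f$ as a valuation on every extension of $\F_0$, with no letter true outside $\F_0$.

\begin{lemma}
\label{lem:complete}
If $f$ is a tiling, then $w_0\models A$ under $\vartheta_f$ in every extension of $\F_0$.
\end{lemma}

\begin{proof}
The regions $s_{0,0}$ and $b_0$ witness $A_0$ at $w_0$. The formulas $A_1,\dots,A_6$ are true at every region. For $A_1$ and $A_2$, this follows from the description of $\F_0$, which also shows that $s_{n,m}\models E_{\lambda_n\lambda_m}$. The witnesses for $A_3$ at $s_{0,0}$ are $x_{-1}$, $s_{-1,-1}$ and $s_{0,1}$. The witness for $A_4$ at $s_{n,n}$ is $s_{n+1,n+1}$. The witness for $A_5$ at $s_{n,r(n)}$ is $s_{n,r(n)+1}$, and the witness for $A_6$ at the latter square is $s_{n+1,r(n+1)}$. The conditions on labels hold by $(T_1)$, $(T_2)$ and~\eqref{eq:enum}.
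\end{proof}

\subsection{Elimination of proposition letters}
\label{sec:letters}

We next simulate any list of letters $P_2,\dots,P_m$, where $m\ge2$, by a single letter $p$. A region satisfying $P_j$ will be given a small tag that partially overlaps it. The number $j$ will be read off by comparing the tag with a finite path of auxiliary regions.

Write $\Diamond\varphi$ for $\Dpo(p\wedge\varphi)$, and define
\[
\begin{array}{ll}
\multicolumn{2}{l}{\chi=p\wedge\Diamond\top\wedge\neg\Ddr(p\wedge\neg\Diamond\top);}\\[3pt]
\zeta_0=\chi\wedge\neg\Diamond\neg\chi, & \zeta_{j+1}=\chi\wedge\Diamond\zeta_j;\\[3pt]
\tau_j=p\wedge\neg\chi\wedge\Diamond\zeta_j\wedge\neg\Diamond\zeta_{j-1},\qquad & \text{for }1\le j\le m;\\[3pt]
\beta_j=\tau_1\wedge\Diamond\tau_j, & \text{for }2\le j\le m.
\end{array}
\]
For a formula $\varphi$ with letters $P_2,\dots,P_m$, let $\varphi^\ast$ be the result of substituting $\beta_j$ for each $P_j$. Let $\varphi^\circ$ be the result of substituting $\top$ for $p$ in $\varphi^\ast$. Both are substitution instances of $\varphi$. So, if either is satisfiable in a structure, then $\varphi$ is satisfiable in that structure.

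\begin{lemma}
\label{lem:letters}
Let $\vartheta$ be a valuation on a countable region structure $\F$. Then $\F$ has a countable extension $\F^\ast$, finite if $\F$ is finite, with the following property. In every extension of $\F^\ast$, if $p$ is true exactly at the regions of $\F^\ast$, then each $\beta_j$ is true exactly at the regions in $\vartheta(P_j)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sets}, we may assume that $\F$ is a family of non-empty sets, which we call \emph{old} regions. For each old region $x$, take a new point $\alpha_{x,1}$. For each $j$ with $x\in\vartheta(P_j)$, take two more new points $\alpha_{x,j}$ and $\alpha'_{x,j}$. Add each point $\alpha_{x,j}$, including $\alpha_{x,1}$, to all old regions $y\ge x$, and each point $\alpha'_{x,j}$ to all old regions $y>x$. This does not change the relations between old regions: inclusions are preserved, disjoint regions receive no common point, and the original points still witness all failures of inclusion and of disjointness.

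For $x\in\vartheta(P_j)$, define the \emph{tag} $g_{x,j}=\{\alpha_{x,j},\alpha'_{x,j}\}$. It partially overlaps $x$, is included in every old $y>x$, and is disjoint from the other old regions. Take further new points $\varepsilon,\gamma_0,\dots,\gamma_m$ and put, for $0\le j\le m$,
\[
z_j=\{\varepsilon\}\cup\{\gamma_i: i=j\text{ or }i\le j-2\}\cup\{\alpha_{x,i}: i\le j\text{ and $\alpha_{x,i}$ is defined}\}.
\]
Let $\F^\ast$ consist of the old regions, the tags, the sets $z_0,\dots,z_m$ and the set $\{\varepsilon\}$. Give the old regions \emph{rank} $1$ and the tag $g_{x,j}$ rank $j$. By construction,
\begin{itemize}
\item $z_j\po z_{j+1}$, while $z_i<z_j$ if $i\le j-2$;
\item a region of rank $k$ partially overlaps $z_j$ if $k\le j$, and is disjoint from $z_j$ otherwise;
\item $\{\varepsilon\}$ is a proper part of each $z_j$ and is disjoint from all regions that have a rank.
\end{itemize}

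Now let $p$ be true exactly on $\F^\ast$. The formula $p\wedge\neg\Diamond\top$ is true only at $\{\varepsilon\}$. Hence $\chi$ is true exactly at $z_0,\dots,z_m$, and $\zeta_0$ exactly at $z_0$. By induction on $j\le m$, the formula $\zeta_j$ is true at $z_j$ and false outside $\{z_0,\dots,z_j\}$. So a region of rank $k$ satisfies $\Diamond\zeta_j$ if, and only if, $k\le j$. It follows that $\tau_j$ is true exactly at the regions of rank $j$. Thus $\beta_j$ is true exactly at the old regions that partially overlap a tag of rank $j$, and these are the members of $\vartheta(P_j)$.
\end{proof}

\begin{theorem}
\label{thm:all}
The logic $\Log(\RS)$ is undecidable. It is $\Sigma^0_1$-complete both in the full language and in the language with the modalities $\Dpo$ and $\Ddr$ and no proposition letters.
\end{theorem}

\begin{proof}
The class $\RS$ is defined by a first-order sentence, so the standard translation puts $\Log(\RS)$ in $\Sigma^0_1$.

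If $A^\circ$ is satisfiable, then so is $A$, and a tiling exists by Lemma~\ref{lem:sound}. Conversely, let $f$ be a tiling. Apply Lemma~\ref{lem:letters} to $\F_0$ and $\vartheta_f$, and make $p$ true everywhere in $\F_0^\ast$. By Lemma~\ref{lem:complete}, $w_0\models A^\ast$, and hence $w_0\models A^\circ$. Thus $\neg A^\circ\in\Log(\RS)$ if, and only if, no tiling exists.
\end{proof}

\section{The logic of finite region structures}
\label{sec:fin}

For finite structures, we allow the two sequences of cells to stop. Let $\Delta_k=\{\langle i,j\rangle\in\nat\times\nat:i+j\le k\}$. The \emph{triangle problem} asks, given $T$, $\mathit{Hor}$, $\mathit{Ver}$ and distinct $t_0,t_1\in T$, whether there exist $k$ and $f\colon\Delta_k\to T$ such that $f(0,0)=t_0$, the value $t_1$ is taken by $f$, and $(T_1)$ and $(T_2)$ hold whenever $i+j<k$. The halting problem reduces to it~\cite{LW06}, so it is $\Sigma^0_1$-complete.

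Give labels a fourth component $\seen(\lambda)\in\{0,1\}$, and call $\lambda$ \emph{final} if $\edge(\lambda)=\seen(\lambda)=1$. Define $A_{\mathit{fin}}$ over these labels in the same way as $A$, with three changes:
\begin{itemize}
\item in $A_3$, require also that $\tile(\lambda)=t_0$ and $\seen(\lambda)=0$;
\item in $A_4$, require also that $\seen(\mu)=1$ exactly when $\seen(\lambda)=1$ or $\tile(\mu)=t_1$; then add a disjunct $D_\lambda$ for each final $\lambda$;
\item in $A_6$, add a disjunct $V_{\lambda\mu}$ for each $\lambda$ and each final $\mu$.
\end{itemize}

\begin{lemma}
\label{lem:fin}
An instance of the triangle problem has a solution if, and only if, $A_{\mathit{fin}}^\circ$ is satisfiable in a finite region structure.
\end{lemma}

\begin{proof}
(``if'') Take a finite model satisfying $A_{\mathit{fin}}$ and follow the proof of Lemma~\ref{lem:sound}, choosing $d_{n+1}$, for $n\ge0$, as long as $\lambda_n$ is not final. The blocks $\X_n$ are pairwise distinct, so the process stops at a final label $\lambda_N$. Since $\seen(\lambda_0)=0$, we have $N\ge1$, and one of $\lambda_1,\dots,\lambda_N$ has tile type $t_1$. Statement~\eqref{eq:step} holds for $0\le n,m<N$, and so~\eqref{eq:ind} holds for $n=0$.

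Suppose that $r(n)\le N$ and that~\eqref{eq:ind} holds for $n$. By $A_5$, $\edge(\lambda_{r(n)})=0$, and hence $r(n)<N$. As before, we obtain a $V$-cell at $\langle n,r(n)+1\rangle$, the conditions~\eqref{eq:match}, and $\edge(\lambda_k)=e(k)$ for $0\le k\le r(n)+1$. If $r(n)+1<N$, then $\lambda_{r(n)+1}$ is not final. In this case $r(n+1)\le N$, and $A_6$ gives~\eqref{eq:ind} for $n+1$.

We thus arrive at some $n$ with $r(n)+1=N$. Then $e(n)=e(N)=\edge(\lambda_N)=1$, so $n=\pi(0,k-1)$ and $N=\pi(0,k)$, for some $k\ge1$. The function $\pi$ maps $\Delta_{k-1}$ onto $\{0,\dots,n\}$ and $\Delta_k$ onto $\{0,\dots,N\}$. Therefore $f(i,j)=\tile(\lambda_{\pi(i,j)})$ is a solution on $\Delta_k$.

(``only if'') Let $f\colon\Delta_k\to T$ be a solution, so that $k\ge1$, and let $N=\pi(0,k)$. Define $\lambda_{-1},\dots,\lambda_N$ as in Section~\ref{sec:reduction}, with $\seen(\lambda_n)=1$ exactly when one of $\lambda_0,\dots,\lambda_n$ has tile type $t_1$. Then $\lambda_N$ is final. Let $\F$ consist of $w_0$, $b_0$ and the sets $x_n$, $y_m$ and $s_{n,m}$ with $n,m\le N$. Define a valuation on $\F$ like $\vartheta_f$, making $H$ true at $s_{n,r(n)}$ and $V$ at $s_{n,r(n)+1}$ for $0\le n\le\pi(0,k-1)$.

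The last $D$-region and the last $V$-region satisfy the added disjuncts. All other requirements have the same witnesses as in Lemma~\ref{lem:complete}. So $w_0\models A_{\mathit{fin}}$ in every extension of $\F$. By Lemma~\ref{lem:letters}, $A_{\mathit{fin}}^\circ$ is satisfiable in the finite structure $\F^\ast$.
\end{proof}

Since finite models can be enumerated, we obtain the following.

\begin{theorem}
\label{thm:fin}
The logic $\Log(\RS_{\mathit{fin}})$ is $\Pi^0_1$-complete both in the full language and in the language with the modalities $\Dpo$ and $\Ddr$ and no proposition letters.
\end{theorem}

\section{Logics of topological spaces}
\label{sec:top}

We turn to the second question of Lutz and Wolter. We first prove a lower bound for the restricted language, and then determine the complexity of the full logics.

\subsection{Reduction from a recurrent tiling problem}

Given $t_0\in T$, a tiling $f$ is \emph{recurrent} if
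\begin{itemize}
\item[]$(T_3)$\quad $f(0,j)=t_0$ for infinitely many $j$.
\end{itemize}
The existence of a recurrent tiling is $\Sigma^1_1$-complete~\cite[Theorem 6.4]{Harel86}.

Call a region structure \emph{$\omega$-complete} if every ascending sequence $a_0<a_1<\cdots$ that has an upper bound has a least upper bound. Every $\RC(\mathcal T)$ is $\omega$-complete, the least upper bound being the closure of the union.

Returning to the labels of Section~\ref{sec:reduction}, define
\begin{align*}
A_7&=S\to\Bdr\bigwedge_{\col(\lambda)=1}\neg X_\lambda;\\
A_8&=X\to\Ddr\bigvee_{\tile(\lambda)=t_0,\ \edge(\lambda)=1}D_\lambda;\\
A_9&=\Bpo\neg S\wedge\Bdr\neg S\wedge\Bdr\neg X\wedge\Ddr D\to
\Dpo\bigvee_{\kappa\lhd\lambda\lhd\mu}(D_\lambda\wedge\Dpo D_\kappa\wedge\Dpo D_\mu).
\end{align*}
Let $B=A\wedge\Bdr(A_7\wedge A_8\wedge A_9)$. The formula $A_7$ makes the sequence of blocks $\X_n$ ascend. The formula $A_8$ asks for occurrences of $t_0$ arbitrarily high in the chain, and $A_9$ prevents the chain from continuing beyond the blocks $\X_n$.

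\begin{lemma}
\label{lem:rec-sound}
If $B$ is satisfiable in an $\omega$-complete region structure, then there exists a recurrent tiling.
\end{lemma}

\begin{proof}
We keep the notation of the proof of Lemma~\ref{lem:sound}, and choose $a_n\in\X_n$ for each $n\ge0$.

First, we show that
\begin{equation}
\label{eq:start}
\text{if $u\in U$ and $u\models S$, then $\X(u)\le\X_1$.}
\end{equation}
By $A_3$, such a region $u$ is a cell and is disjoint from some $X$-mark. That mark is comparable with $a_1$, so $a_1\le u$ is impossible. By $A_7$, so is $u\dr a_1$. If $u\po a_1$, then $\X(u)=\X_1$. If $u<a_1$, then every member of the window of $u$ is below $a_1$. This proves~\eqref{eq:start}. Taking $u=d_0$, we see that $\X_0<\X_1<\cdots$.

Next, we show that no block is above all the blocks $\X_n$. Suppose that $a$ belongs to such a block. Then the sequence $a_0<a_1<\cdots$ has a least upper bound $z\le a$, and $z\in U$. We check the antecedent of $A_9$ at $z$.
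\begin{itemize}
\item By \eqref{eq:start} and~\eqref{eq:inside}, every $S$-region in $U$ is below $a_2$, and hence below $z$. In view of~\eqref{eq:closed}, $z\models\Bpo\neg S\wedge\Bdr\neg S$.
\item An $X$-region disjoint from $z$ would be disjoint from $a_0$, contrary to $A_1$.
\item By $A_8$, some $D$-region is disjoint from $a$, and hence from $z$.
\end{itemize}
So $A_9$ yields a cell $u$ such that $u\po z$ and, by~\eqref{eq:adjacent}, two different blocks are adjacent to $\X(u)$. If $\X(u)\le\X_n$ for some $n$, then $u<a_{n+1}\le z$ by~\eqref{eq:inside}, contrary to $u\po z$. Hence $\X(u)$ is above all the blocks $\X_n$. The same is then true of the block immediately below $\X(u)$. Let $a'$ belong to that block, so that $z\le a'$. Since $u\po z$ and $a'$ is not in the window of $u$, Lemma~\ref{lem:trap} gives $u<a'$. But then $u$ is a proper part of every member of its window, a contradiction.

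Finally, let $n\ge0$. By $A_8$, the mark $a_n$ is disjoint from a cell $u$ such that the label $\lambda$ of $\X(u)$ has $\tile(\lambda)=t_0$ and $\edge(\lambda)=1$. All marks below $a_n$ are also disjoint from $u$, so $\X(u)\ge\X_n$. The blocks $\X_0,\X_1,\dots$ are consecutive and no block is above them all. Hence $\X(u)=\X_k$, for some $k\ge n$. Thus there are infinitely many $k$ with $\tile(\lambda_k)=t_0$ and $e(k)=1$. This is $(T_3)$ for the tiling found in Lemma~\ref{lem:sound}.
\end{proof}

\begin{lemma}
\label{lem:rec-complete}
If $f$ is a recurrent tiling, then $w_0\models B$ under $\vartheta_f$ in every extension of $\F_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:complete}, it suffices to show that $A_7$, $A_8$ and $A_9$ are true everywhere. The only $X$-region disjoint from $s_{0,0}$ is $x_{-1}$, whose colour is $2$; this gives $A_7$. Since $x_n\dr s_{k,k}$ for all $k>n$, condition $(T_3)$ gives $A_8$.

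Let $z$ be any region of the extension that satisfies the antecedent of $A_9$. Then $z$ is comparable with $s_{0,0}$. If $z\le s_{0,0}$, then $z\dr x_{-1}$, which is excluded; so $s_{0,0}<z$. Also, $z\dr s_{k,k}$ for some $k$. This square is disjoint from $s_{0,0}$, so $k\ge1$. Hence there is a least $n\ge1$ such that $s_{n,n}<z$ fails. As $s_{n,n}\po s_{n-1,n-1}$ and $s_{n-1,n-1}<z$, Lemma~\ref{lem:trap} gives $s_{n,n}\po z$. The square $s_{n,n}$ witnesses the consequent of $A_9$.
\end{proof}

\begin{theorem}
\label{thm:top}
The logics $\Log(\TOP)$ and $\Log(\RC(\reals^n))$, for $n\ge1$, are $\Pi^1_1$-hard, and so not recursively enumerable, in the language with the modalities $\Dpo$ and $\Ddr$ and one proposition letter.
\end{theorem}

\begin{proof}
If $B^\ast$ is satisfiable in a member of $\TOP$, then so is $B$, and a recurrent tiling exists by Lemma~\ref{lem:rec-sound}. Conversely, let $f$ be a recurrent tiling. Apply Lemma~\ref{lem:letters} to $\F_0$ and $\vartheta_f$, and embed $\F_0^\ast$ into $\RC(\reals^n)$ by Lemma~\ref{lem:sets}. Make $p$ true exactly on the image. By Lemmas~\ref{lem:letters} and~\ref{lem:rec-complete}, $B^\ast$ is true at the image of $w_0$.
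\end{proof}

\subsection{The full language}

With all modalities and letters available, the bound can be raised until it is exact. As in the reduction from $\mathbf{S5}^3$ in~\cite{LW06}, we represent tuples by joins. Since infinite joins exist, the components of the tuples can be arbitrary sets.

A \emph{powerset model over} a non-empty set $I$ is a first-order structure whose domain is the powerset $\mathcal P(I)$, in which the symbol $\subseteq$ denotes inclusion and the other predicate letters, all of positive arity, are interpreted arbitrarily.

\begin{lemma}
\label{lem:powerset}
From a first-order sentence $\varphi$, one can compute a modal formula that is satisfiable in a member of $\TOP$ if, and only if, $\varphi$ has a powerset model, and is satisfiable in $\RC(\reals^n)$ if, and only if, $\varphi$ has a powerset model over a countable set.
\end{lemma}

\begin{proof}
Equality is definable from $\subseteq$, and it can be used to move arguments into prescribed variables. We may therefore assume that $\varphi$ has variables $v_1,\dots,v_k$, with $k\ge2$, and that its atoms have the forms $v_j\subseteq v_l$ and $R(v_1,\dots,v_l)$. Let $K=\{1,\dots,k\}$ and $\Gamma=K\times\{0,1\}$. We use letters $M$, $Q_\gamma$ for $\gamma\in\Gamma$, and $P_R$ for each predicate letter $R$. Put
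\[
Q=\bigvee_\gamma Q_\gamma,\qquad
\up\psi=\psi\vee\Dpp\psi,\qquad
\down\psi=\psi\vee\Dppi\psi,\qquad
\mathit{cov}(\psi)=\neg\down\neg\down\up\psi .
\]
The formula $\mathit{cov}(\psi)$ is true at $x$ when every region below $x$ has a common lower bound with some $\psi$-region. In a complete Boolean algebra, this means that $x$ is below the join of all $\psi$-regions.

Let $G$ be the conjunction, over all distinct $\gamma,\delta\in\Gamma$, of the formulas
\[
\begin{array}{lll}
M\to\neg\Dpo M\wedge\neg\Dpp M,\quad & Q\to\neg\Dpo Q\wedge\neg\Dpp Q,\quad & \neg(Q_\gamma\wedge Q_\delta),\\[3pt]
Q\to\up M,\qquad M\to\down Q_\gamma, & \multicolumn{2}{l}{\up M\wedge\mathit{cov}(Q_\gamma)\to\neg\Dppi Q_\gamma.}
\end{array}
\]
Suppose that $G$ is true throughout a model on $\RC(\mathcal T)$ and that the set $I$ of $M$-regions is non-empty. Distinct $M$-regions are disjoint, and so are distinct $Q$-regions. Each $i\in I$ includes a $Q_\gamma$-region $q(i,\gamma)$. This region is unique, since the join of two such regions would refute the last conjunct. The regions $q(i,\gamma)$ are pairwise distinct, and there are no other $Q$-regions. The formula
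\[
\mathit{pair}(\gamma,\delta)=\up M\wedge\down Q_\gamma\wedge\down Q_\delta
\]
is true at $x$ exactly when $q(i,\gamma)\le x\le i$ and $q(i,\delta)\le x$, for some $i\in I$.

For a non-empty $J\subseteq K$ and a function $g\colon J\to\mathcal P(I)$, let $[g]$ be the join of the regions $q(i,\langle j,1\rangle)$ with $i\in g(j)$ and the regions $q(i,\langle j,0\rangle)$ with $i\in I\setminus g(j)$, where $j$ ranges over $J$. Then $[g]\le[g']$ if, and only if, $g'$ extends $g$. The regions $[g]$ with domain $J$ are defined by
\[
\mathit{code}_J=\mathit{cov}\Big(\bigvee_{\gamma\in J\times\{0,1\}}Q_\gamma\Big)\wedge\neg\Dpo Q\wedge\neg\Dpp Q\wedge
\bigwedge_{j\in J}(\neg\down\eta_j\wedge\neg\Ddr\eta_j),
\]
where $\eta_j=\mathit{pair}(\langle j,0\rangle,\langle j,1\rangle)$. Indeed, the first three conjuncts say that the region is a join of some of the $q(i,\gamma)$ with $\gamma\in J\times\{0,1\}$. The last says that, for all $i\in I$ and $j\in J$, it includes exactly one of $q(i,\langle j,0\rangle)$ and $q(i,\langle j,1\rangle)$.

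Let the translation $\cdot^\sharp$ commute with the Boolean connectives, and let
\begin{align*}
(v_j\subseteq v_l)^\sharp&=\neg\down\mathit{pair}(\langle j,1\rangle,\langle l,0\rangle);\\
R(v_1,\dots,v_l)^\sharp&=\down(\mathit{code}_{\{1,\dots,l\}}\wedge P_R);\\
(\exists v_j\,\psi)^\sharp&=\down\big(\mathit{code}_{K\setminus\{j\}}\wedge\up(\mathit{code}_K\wedge\psi^\sharp)\big).
\end{align*}
Consider the powerset model over $I$ in which $R$ holds of $g\colon\{1,\dots,l\}\to\mathcal P(I)$ exactly when $[g]\models P_R$. By induction on $\psi$, for every $g\colon K\to\mathcal P(I)$, the formula $\psi$ is true under $g$ if, and only if, $[g]\models\psi^\sharp$.

The required formula is the conjunction of $\mathit{code}_K\wedge\varphi^\sharp$ with the statement that $G$ is true everywhere. That statement is expressible because the five relations are exhaustive. If the formula is satisfied in $\RC(\mathcal T)$, then $\mathit{code}_K$ ensures that $I\ne\varnothing$, and $\varphi$ has a powerset model over $I$. If $\mathcal T=\reals^n$, then $I$ is countable, since its members have disjoint non-empty interiors.

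Conversely, let $\varphi$ have a powerset model over $I$. Choose pairwise disjoint regions $q(i,\gamma)$, for $\langle i,\gamma\rangle\in I\times\Gamma$. This can be done in the discrete space $I\times\Gamma$ and, if $I$ is countable, in $\reals^n$. Make $Q_\gamma$ true exactly at the regions $q(i,\gamma)$, and $M$ exactly at the joins $\bigvee_\gamma q(i,\gamma)$, which we identify with the elements $i$. Then $G$ is true everywhere. For its last conjunct, note that a region satisfying $\up M\wedge\mathit{cov}(Q_\gamma)$ is below a single $q(i,\gamma)$. It remains to make $P_R$ true at those $[g]$ for which $R$ holds of $g$.
\end{proof}

\begin{theorem}
\label{thm:exact}
For every $n\ge1$, the logic $\Log(\RC(\reals^n))$ is $\Pi^2_1$-complete. The logic $\Log(\TOP)$ is many-one equivalent to the set of validities of full second-order logic.
\end{theorem}

\begin{proof}
A $\Sigma^2_1$-sentence has the form $\exists R\,\psi$, where $R$ ranges over subsets of $\mathcal P(\nat)$ and $\psi$ is a sentence of second-order arithmetic with the extra predicate $R$. In a powerset model, a first-order sentence can say that the singletons, equipped with additional relations, satisfy the second-order Peano axioms and $\psi$. Such a sentence has a powerset model over a countable set exactly when $\exists R\,\psi$ is true. Lemma~\ref{lem:powerset} thus gives $\Pi^2_1$-hardness. For the upper bound, code a regular closed set by the set of rational open boxes it includes. The set of codes and the five relations are definable in second-order arithmetic, and a valuation for a given formula is a finite tuple of sets of codes.

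A first-order sentence can also say that $I$ has at least two elements and that a ternary relation on singletons is the graph of an injection $I\times I\to I$. This is possible for every infinite $I$, and subsets of $I$ then code all relations on $I$. So, given a second-order sentence, we can say that it holds on some non-empty subset of $I$. By Lemma~\ref{lem:powerset}, second-order validity reduces to $\Log(\TOP)$. The converse reduction exists because complete Boolean algebras are defined by a second-order sentence.
\end{proof}

\section{Some other logics}
\label{sec:other}

The description logic $\mathcal{ALCI}_{\mathrm{RCC5}}$~\cite{Wessel03} is a notational variant of our modal language. Its equality role is interpreted either as identity or as a congruence. The choice does not affect formulas without letters, whose truth is preserved on passing to the quotient. Theorem~\ref{thm:all} therefore gives the following.

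\begin{corollary}
Under either interpretation of equality, concept satisfiability in $\mathcal{ALCI}_{\mathrm{RCC5}}$ is undecidable, even without TBoxes and concept names.
\end{corollary}

Finite satisfiability is decidable for two-variable first-order logic with one transitive relation~\cite{PH18}. Apart from transitivity, the only axiom of region structures that needs three variables is the inheritance of disjointness by parts. By the standard translation and Theorems~\ref{thm:all} and~\ref{thm:fin}, this axiom destroys decidability.

\begin{corollary}
Satisfiability and finite satisfiability over region structures are undecidable for two-variable first-order sentences in the signature $\{\le,\dr\}$.
\end{corollary}

We next restrict the shape of regions. A \emph{box} in $\reals^n$ is a product of $n$ non-degenerate compact intervals. Applying $\arctan$ to both coordinates, taking closures and multiplying by $[0,1]^{n-2}$, we embed $\F_0$ into the structure of boxes, for every $n\ge2$. The boxes, and the convex members of $\RC(\reals^n)$, form $\omega$-complete structures, least upper bounds being closures of unions. So Lemmas~\ref{lem:sound}, \ref{lem:complete}, \ref{lem:rec-sound} and~\ref{lem:rec-complete} give the following.

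\begin{corollary}
\label{cor:boxes}
Let $n\ge2$. In the language with the modalities $\Dpo$ and $\Ddr$, the logic of all families of boxes in $\reals^n$ is $\Sigma^0_1$-hard, and the logic of the structure of all boxes is $\Pi^1_1$-hard. The same holds for convex regions.
\end{corollary}

Lastly, a \emph{prime event structure} (see~\cite{NPW81}) is a set of events with a partial order of causality and an irreflexive symmetric relation of conflict that is inherited by later events. It is \emph{finitary} if every event has finitely many causes. Reversing the order turns it into a region structure in which $\dr$ is conflict and $\po$ is concurrency. Modalities for these relations were studied by Mukund and Thiagarajan~\cite{MT89}.

\begin{corollary}
The logics of prime event structures and of finitary prime event structures are undecidable in the language with modalities for conflict and concurrency and no proposition letters.
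\end{corollary}

\begin{proof}
The first claim restates Theorem~\ref{thm:all}. For the second, redefine $x_n=[n,\infty)\times[-3,\infty)$ and $y_m=[-3,\infty)\times[m,\infty)$ in $\F_0$. The proof of Lemma~\ref{lem:complete} still applies, with $x_1$ in place of $x_{-1}$. Now every region is included in only finitely many regions, and the construction of Lemma~\ref{lem:letters} preserves this property. So, if a tiling exists, $A^\circ$ is satisfiable in a finitary event structure. The converse follows from Lemma~\ref{lem:sound}.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The first question is whether our languages can be made smaller. In Theorem~\ref{thm:all}, one modality would not suffice. Taking $\le$ to be identity, we can realise any irreflexive symmetric relation as $\po$ or as $\dr$. Taking $\dr$ to be empty, we can realise any strict partial order as $<$ or as $>$. The monomodal fragments of $\Log(\RS)$ are therefore the decidable logics $\mathbf{KB}$ and $\mathbf{K4}$. In Theorem~\ref{thm:top}, the letter cannot be removed in the case of $\reals^n$: formulas without letters translate into the decidable first-order theory of atomless Boolean algebras.

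The second question concerns other choices of modalities. Our reduction uses $\Bdr$ to make the marks pairwise comparable, and we do not see how to do without it. We do not know whether the fragment of $\Log(\RS)$ with $\Dpo$, $\Dpp$ and $\Dppi$ is decidable.

The last question concerns the remaining gaps in complexity. We do not know whether the bounds of Theorem~\ref{thm:exact} are attained in the language of Theorem~\ref{thm:top}. Nor have we determined the exact complexity of the logics of all boxes and of all convex regions in Corollary~\ref{cor:boxes}. The proof of Lemma~\ref{lem:powerset} does not apply to them, since it requires the regions to form a Boolean algebra.

\end{document}
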